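\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,textwidth=140mm,textheight=230mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
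\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\modu}{mod}

\begin{document}

\title{A short proof that composition factor algebras are representation-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auslander, Reiten and Smal\o\ conjectured that an Artin algebra is
representation-finite whenever composition factors distinguish its
indecomposable modules. This was proved recently by Chen, Chen, Wen and Xia
and by Le and Zhu. We give a short proof that uses only textbook results.
A torsion pair reduces the problem to a subspace category, where a direct
argument shows that every indecomposable object is a rigid brick.
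\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two indecomposable modules over an Artin algebra can have the same composition
factors without being isomorphic. Following Le and Zhu \cite{LZ}, we call an
Artin algebra $\Lambda$ a \emph{composition factor algebra} if this never
happens. Thus indecomposable finitely generated $\Lambda$-modules $M$ and $N$
are required to be isomorphic as soon as their composition multiplicities
satisfy
$$
[M:S]=[N:S]\qquad\text{for all simple modules }S.
$$

Sufficient conditions for this property go back to Happel \cite{Happel} and to
Auslander and Reiten \cite{AR}. Conjecture~(4) in \cite[p.~409]{ARS} asserts
that the property forces finite representation type. Blasco \cite{Blasco}
verified this in the commutative, hereditary and radical-square-zero cases, and
there are now two proofs in general. Chen, Chen, Wen and Xia \cite{CCWX}
replace $\Lambda$ by a graded algebra over a field. They then use Bongartz's
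representation embeddings if the field is finite, and families of modules
together with theorems on graded modules if it is infinite. Le and Zhu
\cite{LZ} pass through factorization categories and comma categories to
prinjective modules, and apply a finiteness theorem of Simson
\cite[Theorem~1.6]{Simson}. The proof given here needs none of these tools.

\begin{theorem}\label{thm:main}
If $\Lambda$ is a composition factor algebra, then there are only finitely many
isomorphism classes of indecomposable finitely generated $\Lambda$-modules.
\end{theorem}

We deduce it from two finiteness criteria for matrix problems in the sense of
Drozd \cite{Drozd72}.

\begin{introdefinition}[see Definition~\ref{def:bimodule}]
Let $\cX,\cY$ be Hom-finite Krull--Schmidt categories, and let $W(X,Y)$ be a
bimodule, contravariant in $X\in\cX$ and covariant in $Y\in\cY$. The
\emph{bimodule category} $\cM(W)$ consists of the triples $(X,Y,u)$ with
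$u\in W(X,Y)$. It has \emph{property~$(P)$} if an indecomposable triple is
determined up to isomorphism by the isomorphism classes of $X$ and $Y$.
\end{introdefinition}

The basic example is the \emph{subspace category} $\cS(F)$ of a functor $F$
from a category $\cC$ to vector spaces over a division algebra. Its objects are
the linear maps $V\to FX$ with $X\in\cC$.

\begin{introtheorem}[Theorem~\ref{thm:subspace}]\label{thm:A}
If $\cC$ is representation-finite and $\cS(F)$ has property~$(P)$, then
$\cS(F)$ is representation-finite.
\end{introtheorem}

An orbit count shows that the Tits form $q$ of $\cS(F)$ is weakly positive.
Linear algebra then shows that every indecomposable object is a rigid brick.
So on indecomposable objects the quadratic form $q$ is bounded by a linear
form, and this leaves only finitely many dimension vectors.

The second criterion follows from the first by adding the indecomposable
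objects of $\cX$ one at a time. We say that $Y_0\in\cY$ \emph{detects} $W$ if
every morphism $f$ of $\cX$ with $W(f,Y_0)=0$ satisfies $W(f,Y)=0$ for all $Y$.

\begin{introtheorem}[Theorem~\ref{thm:bimodule}]\label{thm:B}
Let $\cX$ and $\cY$ be representation-finite, and let $W$ be detected by an
indecomposable object. If $\cM(W)$ has property~$(P)$, then it is
representation-finite.
\end{introtheorem}

To prove Theorem~\ref{thm:main}, choose a simple submodule $S$ of $\Lambda$.
Every module is canonically an extension of a module $N$ with $\Hom(S,N)=0$ by
a module $T$ whose only composition factor is $S$. The modules $N$ are defined
over a proper quotient of $\Lambda$, and the modules $T$ over a local Nakayama
algebra. By induction, both classes are representation-finite. The bimodule
$\Ext^1(N,T)$ is detected by $S$, and property~$(P)$ is immediate, so
Theorem~\ref{thm:B} applies.

Several ingredients come from earlier work and are reproved here. The induction
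on the length of $\Lambda$, the use of property~$(P)$, Lemma~\ref{lem:simple},
and the idea of deriving weak positivity from $(P)$ are due to Le and Zhu.
Theorem~\ref{thm:A} is a special case of their criterion for comma categories
\cite[Theorem~3.3]{LZ}, so only its proof is new. Lemmas~\ref{lem:local},
\ref{lem:UV} and~\ref{lem:JU} occur in both \cite{LZ} and \cite{CCWX}, the
first two with essentially the proofs below. Both papers also treat finite
fields by comparing an exponential lower bound with a polynomial upper bound.
Section~\ref{sec:subspace} is modelled on the proof of Gabriel's theorem by
Tits's orbit count and Ringel's lemma on bricks \cite{Ringel83}, as presented
in \cite{CB}. A version of Ringel's argument for modules is used in
\cite[\S2.1]{CCWX}. Weak positivity as a test for finite type, and the argument
of Lemma~\ref{lem:drozd}, go back to Drozd \cite{Drozd74}. Reduction to
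subspace categories is a classical technique; see \cite[Chapter~2]{Ringel84}.
The new steps are the direct proof of Proposition~\ref{prop:bricks}, which
replaces Simson's theorem, and the reduction by Theorem~\ref{thm:B} and
Lemma~\ref{lem:detect}, which replaces factorization categories.

Section~\ref{sec:prelim} lists the standard facts we use and defines bimodule
categories. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Sections~\ref{sec:subspace} and~\ref{sec:bimodule}. Section~\ref{sec:algebras}
applies them to composition factor algebras and ends with an example.

\medskip
\noindent\textbf{Conventions.}
We fix a commutative Artin ring $R$, and all algebras are Artin $R$-algebras.
Modules are finitely generated left modules, except that in
Sections~\ref{sec:subspace} and~\ref{sec:bimodule} the category $\modu D$ of a
division algebra $D$ consists of finite-dimensional right vector spaces.
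Categories are additive and $R$-linear, with morphism spaces of finite length
over $R$, and functors are $R$-linear. A Krull--Schmidt category is
\emph{representation-finite} if its indecomposable objects fall into finitely
many isomorphism classes. The Jacobson radical of a ring $E$ is written $J(E)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Artin algebras and Krull--Schmidt categories}
We write $\DD$ for the usual duality between left and right modules; it
preserves $R$-length. The following facts are standard; see \cite{ARS,Krause}.

\begin{fact}\label{fact}
\begin{enumerate}
\item A module with simple top or simple socle is indecomposable.
\item An algebra whose indecomposable projective and injective modules are
uniserial is representation-finite \cite[VI, Theorem~2.1]{ARS}.
\item Under our conventions, a category with split idempotents is
Krull--Schmidt \cite[Corollary~4.4]{Krause}.
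\item Call a morphism in a Krull--Schmidt category \emph{radical} if none of
its components between indecomposable summands is invertible. The radical
morphisms form an ideal, the radical endomorphisms of $X$ form $J(\End X)$, and
the sum of an isomorphism and a radical morphism is an isomorphism.
\end{enumerate}
\end{fact}

We also note that a bijection between the isomorphism classes of two
categories, if compatible with direct sums, matches their indecomposable
objects.

\subsection{Bimodules and property~$(P)$}

\begin{definition}\label{def:bimodule}
Let $\cX,\cY$ be Krull--Schmidt categories. A \emph{bimodule} is an
$R$-bilinear functor $W:\cX^{\mathrm{op}}\times\cY\to\modu R$. We write $uf$
and $gu$ for the actions of morphisms $f$ of $\cX$ and $g$ of $\cY$. The
category $\cM(W)$ has the following objects and morphisms.
\begin{itemize}
\item An object is a triple $(X,Y,u)$ with $u\in W(X,Y)$. We call $X$ and $Y$
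its \emph{components}.
\item A morphism $(X,Y,u)\to(X',Y',u')$ is a pair of morphisms $f:X\to X'$ and
$g:Y\to Y'$ with $gu=u'f$.
\end{itemize}
\emph{Property~$(P)$} means that indecomposable objects with isomorphic
components are isomorphic.
\end{definition}

Direct sums are formed and idempotents split componentwise, so $\cM(W)$ is
Krull--Schmidt. A pair $(f,g)$ is invertible exactly when $f$ and $g$ are.

\begin{lemma}[{cf.\ \cite[Lemma~2.6]{LZ}}]\label{lem:simple}
Suppose that $\cM(W)$ has property~$(P)$, and let $X\in\cX$ and $Y\in\cY$ be
indecomposable. Then the $\End Y$--$\End X$-bimodule $W(X,Y)$ is zero or
simple, and the radicals of both rings annihilate it.
\end{lemma}

\begin{proof}
The only possible nontrivial decomposition of $(X,Y,u)$ is
$(X,0,0)\oplus(0,Y,0)$, so this object is indecomposable when $u\ne0$. By
$(P)$, any two nonzero elements of $W(X,Y)$ are related by $u'=guf^{-1}$ with
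$f,g$ invertible. This gives the first assertion. The second follows because
the two radicals are nilpotent.
\end{proof}

\section{A finiteness criterion for subspace categories}\label{sec:subspace}

Let $D$ be a division algebra, $\cC$ a Krull--Schmidt category and
$F:\cC\to\modu D$ a functor.

\begin{definition}
The \emph{subspace category} $\cS(F)$ is the category $\cM(W)$ of the bimodule
$W(V,X)=\Hom_D(V,FX)$, where $V\in\modu D$ and $X\in\cC$.
\end{definition}

Thus an object is a triple $(V,X,u)$ with a linear map $u:V\to FX$, which need
not be injective. Writing $b$ for $Fb$, a morphism is a pair $(a,b)$ with
$bu=u'a$.

\begin{theorem}\label{thm:subspace}
If $\cC$ is representation-finite and $\cS(F)$ has property~$(P)$, then
$\cS(F)$ is representation-finite.
\end{theorem}

We first reduce to the case that $F$ is faithful. If $FX''=0$, then
$(V,X'\oplus X'',u)=(V,X',u)\oplus(0,X'',0)$. So discarding the indecomposable
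objects of $\cC$ killed by $F$ removes only finitely many indecomposable
objects from $\cS(F)$. After this, the ideal $\ker F$ contains no identity of
an indecomposable object, and hence consists of radical morphisms. Therefore
$\cC/\ker F$ is Krull--Schmidt, and every lift of one of its isomorphisms to
$\cC$ is an isomorphism. Passing to this quotient does not change the
isomorphism classes in $\cC$ or in $\cS(F)$, and it preserves $(P)$.

For the rest of this section we assume the hypotheses of
Theorem~\ref{thm:subspace}, with $F$ faithful. The image $\Bbbk$ of $R$ in $D$
is an Artin domain, hence a field. All our categories are then $\Bbbk$-linear,
and $\dim$ and $\otimes$ are taken over $\Bbbk$. Since $FX\cong\Hom_D(D,FX)$,
Lemma~\ref{lem:simple} and faithfulness give, for every indecomposable
$X\in\cC$,
\begin{equation}\label{eq:schur}
\End X\text{ is a division ring, and }FX
\text{ is a simple $\End X$--$D$-bimodule.}
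\end{equation}

\subsection{The Tits form and weak positivity}
Let $X_1,\dots,X_{n-1}$ represent the indecomposable objects of $\cC$. The
\emph{dimension vector} $x\in\mathbb Z_{\ge0}^n$ of $M=(V,X,u)$ lists
$\dim_DV$ and the multiplicities of the $X_i$ in $X$. Put
\begin{align*}
|x|&=\dim V+\dim FX,\\
q(x)&=\dim\End_DV+\dim\End X-\dim\Hom_D(V,FX).
\end{align*}
We call $|x|$ the \emph{size} of $M$. It is a linear form with positive integer
coefficients, and $q$ is an integral quadratic form. By $(P)$, a dimension
vector belongs to at most one indecomposable object, up to isomorphism. Hence
\begin{equation}\label{eq:count}
\text{there are at most $(m+1)^n$ indecomposable objects of size at most $m$.}
\end{equation}

\begin{proposition}\label{prop:positive}
We have $q(x)>0$ for every nonzero $x\in\mathbb Z_{\ge0}^n$.
\end{proposition}

\begin{proof}
Let $V,X$ correspond to $x$, and put $E=\End_DV\times\End X$ and
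$H=\Hom_D(V,FX)$. Suppose that $\dim E\le\dim H$. Then $H\ne0$, so $V$ and $X$
are both nonzero.

\smallskip\noindent\emph{Case (1). $\Bbbk$ is infinite.}
The orbits of the unit group $E^\times$ on $H$ correspond to the isomorphism
classes of objects $(V,X,u)$. By \eqref{eq:count} and Krull--Schmidt, there are
finitely many. The orbit of $u$ lies in the image of the bilinear map
$(a,b)\mapsto bua$. This map factors through the cone of decomposable tensors
in $\End_DV\otimes\End X$, a variety of dimension $\dim E-1<\dim H$. Thus a
nonzero polynomial vanishes on each orbit. The product of these polynomials
vanishes on all of $H$, which is impossible over an infinite field.

\smallskip\noindent\emph{Case (2). $\Bbbk$ is finite.}
Let $K/\Bbbk$ be the field extension of degree $h$. Let $\cS_K$ be the category
of objects $M$ of $\cS(F)$ equipped with a $\Bbbk$-algebra map $K\to\End M$,
with $K$-equivariant morphisms. It is Krull--Schmidt by Fact~\ref{fact}(3), and
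its nonzero objects have size at least $h$. For an object $Y$ of any of our
categories, write $Y\otimes K$ for $Y^h$ with $K$ acting by its regular
representation. The equivariant maps $Y\otimes K\to Y'\otimes K$ form the space
$\Hom(Y,Y')\otimes K$.

Each $u\in H\otimes K$ therefore defines an object
$M_u=(V\otimes K,X\otimes K,u)$ of $\cS_K$, and the isomorphism classes of
these objects are the orbits of $(E\otimes K)^\times$ on $H\otimes K$. The
scalars $K^\times$ act trivially, so an orbit has at most $|K|^{\dim E}/(|K|-1)$
elements. As $\dim E\le\dim H$, there are at least $|K|-1\ge2^h-1$ classes.

We now bound the number of classes from above. Put $d=|x|$. The object $M_u$
has size $hd$, so it is a sum of at most $d$ indecomposable objects of $\cS_K$.
Let $Z$ be one of them. Since $K/\Bbbk$ is separable, the multiplication
$Z\otimes K\to Z$ splits in $\cS_K$, where $K$ acts on the second factor.
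Decomposing $Z$ in $\cS(F)$, we see that $Z$ is a summand of $Y\otimes K$ for
an indecomposable $Y\in\cS(F)$ of size at most $hd$. By \eqref{eq:count} there
are at most $(hd+1)^n$ such $Y$. Each $Y\otimes K$ has size at most $h^2d$, and
so has at most $hd$ indecomposable summands in $\cS_K$. Altogether,
$$
2^h-1\le\bigl(1+hd(hd+1)^n\bigr)^d,
$$
which fails for large $h$.
\end{proof}

\begin{lemma}\label{lem:drozd}
Only finitely many $x\in\mathbb Z_{\ge0}^n$ satisfy $q(x)\le|x|$.
\end{lemma}

\begin{proof}
Otherwise the vectors $x/|x|$ have a subsequence, with $|x|\to\infty$, that
converges to a nonzero $y\in\mathbb R_{\ge0}^n$ with $q(y)\le0$. By
Proposition~\ref{prop:positive} and continuity, $q\ge0$ on
$\mathbb R_{\ge0}^n$, so $q$ attains its minimum there at $y$. Hence
$\partial_iq(y)=0$ for all $i$ in the support $I$ of $y$. The equations
$\partial_iq(z)=0$ for $i\in I$ and $z_i=0$ for $i\notin I$ are linear and
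homogeneous with rational coefficients. Approximating $y$ by rational solutions
and clearing denominators gives a nonzero solution $z\in\mathbb Z_{\ge0}^n$.
Then $2q(z)=\sum_iz_i\,\partial_iq(z)=0$, contrary to
Proposition~\ref{prop:positive}.
\end{proof}

\subsection{From positivity to bricks and finite type}
For an object $M=(V,X,u)$ with dimension vector $x$, consider
$$
\delta_M:\End_DV\times\End X\longrightarrow\Hom_D(V,FX),
\qquad(a,b)\longmapsto ua-bu.
$$
Its kernel is $\End M$, so
\begin{equation}\label{eq:euler}
q(x)=\dim\End M-\dim\coker\delta_M.
\end{equation}
We call $M$ \emph{rigid} if $\delta_M$ is surjective, and a \emph{brick} if
$\End M$ is a division ring.

\begin{proposition}\label{prop:bricks}
Every indecomposable object of $\cS(F)$ is a rigid brick.
\end{proposition}

\begin{proof}
Let $M=(V,X,u)$ be indecomposable. By induction, we may assume that all
indecomposable objects of smaller size are rigid. We show in two steps that a
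radical endomorphism $(a,b)$ of $M$ is zero. In each step, a counterexample
yields a smaller indecomposable object which splits off from $M$.

\smallskip\noindent\emph{Step (1). We have $a=0$.}
Otherwise choose a radical endomorphism $(a,b)$ for which $a\ne0$ has least
rank. Since $a$ is nilpotent, $a^2$ has smaller rank, so $a^2=0$. Thus
$V_0=\ker a$ satisfies $0\ne\im a\subseteq V_0\ne V$. Decompose
$(V_0,X,u|_{V_0})$ into indecomposable objects, and choose a summand
$C=(V_C,X_C,u_C)$ whose projection $(p_0,p)$ satisfies $p_0a\ne0$. Then $C$ is
smaller than $M$, hence rigid. Put $a_C=p_0a$ and $b_C=pb$. We have
$$
u_Ca_C=pua=b_Cu,
$$
so $(a_C,b_C)$ is a morphism $M\to C$. Its composite with the inclusion
$\iota:C\to M$ is a radical endomorphism of $M$, because $a_C$ vanishes on
$V_0$. By minimality of the rank, $\ker a_C=V_0$.

Extend $p_0$ to a linear map $p_1:V\to V_C$. The map $pu-u_Cp_1$ vanishes on
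$V_0$, so it equals $wa_C$ for some $w:V_C\to FX_C$. By rigidity,
$w=u_Ca'-b'u_C$ for endomorphisms $a'$ of $V_C$ and $b'$ of $X_C$. Hence
$pu-u_Cp_1=u_Ca'a_C-b'b_Cu$, that is,
$$
(p+b'b_C)\,u=u_C\,(p_1+a'a_C).
$$
So $r=(p_1+a'a_C,\;p+b'b_C)$ is a morphism $M\to C$. The first component of
$r\iota$ is the identity of $V_C\ne0$. Thus $r\iota$ is not nilpotent, and is
therefore an automorphism of $C$. This makes $C$ a direct summand of $M$, a
contradiction.

\smallskip\noindent\emph{Step (2). We have $b=0$.}
By Step (1), $bu=0$. Suppose that $b\ne0$. Write $X=X'\oplus X''$ with $X''$
indecomposable, in such a way that the component $g:X\to X''$ of $b$ is
nonzero. Then $gu=0$. If $g$ is nonzero on $X''$, it is invertible there by
\eqref{eq:schur}, and $(0,g):M\to(0,X'',0)$ is a split epimorphism. Then
$M\cong(0,X'',0)$ is a brick, contrary to $b\ne0$. So $g$ vanishes on $X''$.

Let $u':V\to FX'$ and $u'':V\to FX''$ be the components of $u$. Then $gu'=0$.
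Decompose $M'=(V,X',u')$ into indecomposable objects, and choose a summand
$C=(V_C,X_C,u_C)$ such that $g_C=g|_{X_C}$ is nonzero. We have $g_Cu_C=0$, and
$C$ is smaller than $M$, hence rigid. Consider the subgroup
$$
\Theta=\{su_C:s\in\Hom_\cC(X_C,X'')\}\subseteq\Hom_D(V_C,FX'').
$$
Every $w:V_C\to FX_C$ has the form $u_Ca'-b'u_C$, and then
$g_Cw=-g_Cb'u_C\in\Theta$. Hence $\Theta$ contains $cg_Cw$ for all $w$ and all
$c\in\End X''$. By \eqref{eq:schur}, the images of the maps $cg_C$ span $FX''$.
Since $w$ can be prescribed freely on a basis of $V_C$, it follows that
$\Theta=\Hom_D(V_C,FX'')$.

In particular, $u''|_{V_C}=su_C$ for some $s:X_C\to X''$. The inclusion
$V_C\to V$ and the map $X_C\to X'\oplus X''$ given by the inclusion and $s$
therefore form a morphism $C\to M$. It is a section of the projection
$M\to M'\to C$. Again $C$ is a direct summand of $M$, a contradiction.

\smallskip
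Thus $M$ is a brick. For $(a,b)\in\End M$ we have
$b\,\delta_M(a',b')=\delta_M(aa',bb')$. So $\coker\delta_M$ is a vector space
over the division ring $\End M$, with $(a,b)$ acting as $b$. By
\eqref{eq:euler} and Proposition~\ref{prop:positive}, its dimension over
$\Bbbk$ is smaller than that of $\End M$. Hence it is zero, and $M$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
Let $M=(V,X,u)$ be indecomposable with dimension vector $x$. By
Proposition~\ref{prop:bricks}, $V\oplus FX$ is a nonzero vector space over the
division ring $\End M$, and
$$
q(x)=\dim\End M\le\dim(V\oplus FX)=|x|.
$$
Lemma~\ref{lem:drozd} leaves finitely many possibilities for $x$, and $x$
determines $M$ by $(P)$.
\end{proof}

\section{Bimodule categories}\label{sec:bimodule}

Let $W$ be a bimodule as in Definition~\ref{def:bimodule}. Recall that
$Y_0\in\cY$ \emph{detects} $W$ if, for morphisms $f$ of $\cX$, the equality
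$W(f,Y_0)=0$ implies $W(f,Y)=0$ for all $Y\in\cY$.

\begin{theorem}\label{thm:bimodule}
Let $\cX$ and $\cY$ be representation-finite, and let $W$ be detected by an
indecomposable object $Y_0$. If $\cM(W)$ has property~$(P)$, then it is
representation-finite.
\end{theorem}

\begin{proof}
We use induction on the number of indecomposable objects of $\cX$. If $\cX=0$,
then $\cM(W)\simeq\cY$. Otherwise we claim that there is an indecomposable
$N\in\cX$ such that
\begin{equation}\label{eq:N}
W(f,Y)=0\quad\text{for all radical morphisms $f:X\to N$ and all $Y\in\cY$.}
\end{equation}
It suffices to arrange this for $Y=Y_0$. Let $G$ be the direct sum of
representatives of the indecomposable objects of $\cX$. If $W(G,Y_0)=0$, any
$N$ will do. If not, the elements of $W(G,Y_0)$ annihilated by the nilpotent
ideal $J(\End G)$ form a nonzero sub-bimodule. This sub-bimodule has nonzero
intersection with one of the summands $W(N,Y_0)$, and then contains it by
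Lemma~\ref{lem:simple}. This proves the claim.

Put $D=\End N/J(\End N)$. By \eqref{eq:N}, each $W(N,Y)$ is a right vector
space over $D$. Let $\cX'\subseteq\cX$ consist of the objects without a summand
isomorphic to $N$, and let $\cC\subseteq\cM(W)$ consist of the objects with
first component in $\cX'$. By induction, $\cC$ is representation-finite. Define
$$
F:\cC\longrightarrow\modu D,\qquad F(X,Y,w)=W(N,Y)\big/\,w\Hom_\cX(N,X),
$$
with a morphism $(f,g)$ acting as $g$.

Up to isomorphism, every object of $\cM(W)$ has the form
$$
M=(N^r\oplus X,\;Y,\;(v,w)),\qquad X\in\cX',\quad v\in W(N,Y)^r,\quad w\in W(X,Y).
$$
Put $Z=(X,Y,w)\in\cC$. The class $\bar v$ of $v$ in $(FZ)^r=\Hom_D(D^r,FZ)$
defines an object $\overline M=(D^r,Z,\bar v)$ of $\cS(F)$. Every object of
$\cS(F)$ arises in this way, up to isomorphism.

Let $M'=(N^{r'}\oplus X',Y',(v',w'))$ be a second such object, and put
$Z'=(X',Y',w')$. Consider morphisms $g:Y\to Y'$ and
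$$
f=\begin{pmatrix}f_{00}&f_{01}\\f_{10}&f_{11}\end{pmatrix}:
N^r\oplus X\longrightarrow N^{r'}\oplus X'.
$$
The blocks $f_{01}$ and $f_{10}$ are radical. So $f$ is invertible if and only
if both $f_{11}$ and the reduction $\bar f_{00}:D^r\to D^{r'}$ are invertible.
Moreover $v'f_{01}=0$ by \eqref{eq:N}, so $(f,g)$ is a morphism $M\to M'$
exactly when
$$
gw=w'f_{11}\qquad\text{and}\qquad gv=v'f_{00}+w'f_{10}.
$$
The first equation says that $(f_{11},g)$ is a morphism $Z\to Z'$. Given this,
the second can be solved for $f_{10}$ if and only if
$(\bar f_{00},(f_{11},g))$ is a morphism $\overline M\to\overline{M'}$. Hence
$M\cong M'$ if and only if $\overline M\cong\overline{M'}$.

Thus $M\mapsto\overline M$ is a bijection on isomorphism classes. It is
compatible with direct sums, so it matches indecomposable objects. The
components $D^r$ and $Z$ of $\overline M$ determine the components of $M$, so
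$\cS(F)$ inherits property~$(P)$. Now apply Theorem~\ref{thm:subspace}.
\end{proof}

\section{Composition factor algebras and finite type}\label{sec:algebras}

It is clear from the definition that being a composition factor algebra is
Morita invariant, and passes to quotient algebras and to the opposite algebra.
Throughout this section, $\Lambda$ is a composition factor algebra.

\subsection{Local algebras and corners}

\begin{lemma}[{\cite[Lemma~3.1]{CCWX}, \cite[Lemma~5.3, Proposition~5.4]{LZ}}]
\label{lem:local}\leavevmode
\begin{enumerate}
\item If the top and the socle of a module $M$ are both isomorphic to the same
simple module $S$, then $M$ is uniserial and $S$ is its only composition
factor.
\item If $\Lambda$ is local, then it is representation-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $M$ is not simple. Then $\rad M$ has socle $S$, and $M/\soc M$
has top $S$. These two modules are indecomposable and have the same composition
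factors, so they are isomorphic. Induction on the length therefore applies to
$\rad M$, which is the unique maximal submodule of $M$.

(2) The modules $\Lambda$ and $\DD\Lambda$ are indecomposable and have the same
$R$-length. There is only one simple module, so they have the same composition
factors and are isomorphic. By (1) they are uniserial, and Fact~\ref{fact}(2)
applies.
\end{proof}

\begin{notation}\label{not}
Let $\Lambda$ be basic, let $e$ be a primitive idempotent, and let $S$ be the
top of $\Lambda e$. Put
$$
e'=1-e,\qquad A=e\Lambda e,\qquad J=J(A),\qquad U=e\Lambda e',\qquad V=e'\Lambda e.
$$
The algebra $A$ is local. The idempotent $e$ acts as the identity on $S$ and as
zero on all other simple modules.
\end{notation}

\begin{lemma}[{\cite[Lemma~3.2]{CCWX}, \cite[Lemma~5.6(1)]{LZ}}]\label{lem:UV}
We have $UV=0$.
\end{lemma}

\begin{proof}
Suppose that $0\ne c\in UV$. Let $L$ be maximal among the submodules of
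$\Lambda e$ that avoid $c$. Every nonzero submodule of $M=\Lambda e/L$ contains
the class of $c$, which is fixed by $e$. So the socle of $M$, like its top, is
$S$. Lemma~\ref{lem:local}(1) gives $e'M=0$. Hence $V\subseteq L$, and so
$c\in UV\subseteq L$, a contradiction.
\end{proof}

It follows that $\lambda\mapsto e\lambda e$ is a surjective algebra
homomorphism $\Lambda\to A$ with kernel $\Lambda e'\Lambda$. We use it to
identify $\modu A$ with the category of $\Lambda$-modules killed by $e'$. These
are the modules whose only composition factor is $S$.

\subsection{Modules as extensions}
We keep Notation~\ref{not}. Let $\cF$ be the category of $\Lambda$-modules $N$
with $\Hom_\Lambda(S,N)=0$, and consider the bimodule
$$
W(N,T)=\Ext^1_\Lambda(N,T)\qquad(N\in\cF,\ T\in\modu A).
$$
For a $\Lambda$-module $M$, let $tM$ be its largest submodule in $\modu A$.
Then $M/tM\in\cF$, because $\modu A$ is closed under extensions in
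$\modu\Lambda$.

\begin{proposition}\label{prop:extensions}
Taking middle terms of extensions gives a bijection between the isomorphism
classes of indecomposable objects of $\cM(W)$ and of $\modu\Lambda$. The
category $\cM(W)$ has property~$(P)$.
\end{proposition}

\begin{proof}
Every module $M$ is the middle term of an extension $0\to T\to M\to N\to0$ with
$T\in\modu A$ and $N\in\cF$, and in any such extension $T=tM$. So an
isomorphism between middle terms induces an isomorphism in $\cM(W)$.
Conversely, isomorphic objects of $\cM(W)$ have isomorphic middle terms. The
resulting bijection on isomorphism classes is compatible with direct sums.
Property~$(P)$ holds because $N$ and $T$ determine the composition factors of
$M$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~3.3]{CCWX}, \cite[Lemma~5.6(2)]{LZ}}]\label{lem:JU}
We have $JU=0$ and $VJ=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be a primitive idempotent of $e'\Lambda e'$. Put
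$P=\Lambda\varepsilon$ and $Q=\Lambda eP=U\varepsilon\oplus VU\varepsilon$. The
module $N=P/Q$ has simple top and is killed by $e$, so it is an indecomposable
object of $\cF$. For $T\in\modu A$ we have $\Hom_\Lambda(P,T)=0$. The largest
quotient of $Q$ in $\modu A$ is
$U\varepsilon/UVU\varepsilon=U\varepsilon$. Hence
$$
W(N,T)\cong\Hom_\Lambda(Q,T)\cong\Hom_A(U\varepsilon,T),
$$
naturally in $T$. For the indecomposable module $T=\DD A$, the last term is
$\DD(U\varepsilon)$. Left multiplication by $a\in J$ on $A$ induces a nilpotent
endomorphism of $T$, which acts on $\DD(U\varepsilon)$ as the dual of
multiplication by $a$ on $U\varepsilon$. This action is zero by
Lemma~\ref{lem:simple}. Thus $JU\varepsilon=0$ for all $\varepsilon$, and so
$JU=0$. The same statement for the opposite algebra is $VJ=0$.
\end{proof}

In particular, $J$ is a two-sided ideal of $\Lambda$. For every module $M$, the
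submodule $JM$ is killed by $e'$ and so lies in $tM$. Therefore
\begin{equation}\label{eq:JN}
JN=0\qquad\text{for all }N\in\cF.
\end{equation}

\begin{lemma}\label{lem:detect}
The simple module $S$ detects $W$.
\end{lemma}

\begin{proof}
Let $f:N'\to N$ be a morphism in $\cF$ with $W(f,S)=0$, and let
$\xi\in W(N,T)$. We must show that the pullback $\xi f$ is zero. If $J=0$, then
$T$ is a direct sum of copies of $S$, and we are done. So assume that $J\ne0$.

There is then an extension $\eta:0\to S\to L\to S\to0$ of $A$-modules with
$JL\ne0$. For any $\pi:N\to S$ we have $(\eta\pi)f=0$, so $\pi f$ lifts to a
map $N'\to L$. By \eqref{eq:JN} this lift is not surjective. Its image thus
lies in the unique maximal submodule of $L$, and $\pi f=0$. Now let
$$
\rho:N\longrightarrow\overline N=N/\Lambda e'N\cong eN/UN
$$
be the projection. By \eqref{eq:JN}, $\overline N$ is a direct sum of copies of
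$S$. Hence $\rho f=0$.

Represent $\xi$ by $0\to T\to M\to N\to0$. Multiplying by $e$ gives a class
$e\xi\in\Ext^1_A(eN,T)$. The $A$-module $UM$ is semisimple by
Lemma~\ref{lem:JU}, and it maps onto $UN$. So $e\xi$ splits over
$UN\subseteq eN$, and is therefore the pullback of a class
$\zeta\in\Ext^1_A(\overline N,T)$. Regard $\zeta$ as an extension of
$\Lambda$-modules. Then $e(\zeta\rho)=e\xi$ and $\zeta\rho f=0$. Replacing
$\xi$ by $\xi-\zeta\rho$, we may assume that $e\xi=0$.

Now $eM\cong T\oplus eN$ as $A$-modules, and $J$ kills both $eN$ and $e'M$.
Hence the submodule $M_0=\{m\in M:Jm=0\}$ maps onto $N$, with kernel $\soc T$.
This means that $\xi$ is the pushout of a class in $W(N,\soc T)$. Since
$\soc T$ is a direct sum of copies of $S$, that class is killed by $f$, and so
is $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $\Lambda$ is basic, and we argue by induction on its
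$R$-length, the zero algebra being trivial. Choose a simple submodule $S$ of
$\Lambda$ and a corresponding primitive idempotent $e$, and use the notation
above.

The submodule $I=t\Lambda$ is nonzero. It is stable under all endomorphisms of
$\Lambda$, so it is a two-sided ideal. Every map from $\Lambda$ to a module
$N\in\cF$ sends $I$ into $tN=0$, and thus $IN=0$. So
$\cF\subseteq\modu(\Lambda/I)$, and $\cF$ is representation-finite by
induction. The algebra $A$ is a local quotient of $\Lambda$, so $\modu A$ is
representation-finite by Lemma~\ref{lem:local}(2).

By Proposition~\ref{prop:extensions} and Lemma~\ref{lem:detect}, the bimodule
$W$ satisfies the remaining hypotheses of Theorem~\ref{thm:bimodule}, with
$Y_0=S$. Hence $\cM(W)$ is representation-finite. By
Proposition~\ref{prop:extensions}, so is $\Lambda$.
\end{proof}

\subsection{An example}
Both kinds of extensions in the proof of Lemma~\ref{lem:detect} do occur.

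\begin{example}
Let $\Lambda$ be the radical-square-zero algebra, over a field, of the quiver
$1\to2\to3$ with a loop added at $2$. Its separated quiver consists of a
component of type $A_4$ and two isolated vertices. The indecomposable modules
are the three simple modules and six others, with dimension vectors
$$
110,\qquad020,\qquad011,\qquad120,\qquad021,\qquad121.
$$
So $\Lambda$ is a composition factor algebra. For $S=S_2$, the algebra $A$ is
the module $020$, and the indecomposable objects of $\cF$ are $S_1$, $S_3$ and
$011$. The extension of $S_1$ by $A$ with middle term $120$ is pushed out from
$\soc A$. The extension of $011$ by $S$ with middle term $021$ is pulled back
from the self-extension of $S$.
\end{example}

\end{document}
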